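\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}

\title{On the Birch--Swinnerton-Dyer conjecture and an orbit count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ and $q$ be odd primes with $p^n\nmid q-1$, and let $\tau$ be a faithful
irreducible representation of a non-abelian Galois group $C_q\rtimes C_{p^n}$.
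Bisatt and Dokchitser showed that, under standard conjectures, $p$ divides both
the order of vanishing of $L(E,\tau,s)$ at $s=1$ and the multiplicity of $\tau$
in the Selmer group, for any elliptic curve $E$. We give a short self-contained
proof of their theorem. In place of the theory of Schur indices and local class
field theory, it uses one determinant and a count of the orbits of $C_{p^n}$ on
a finite set.
\end{abstract}

\maketitle

\section{Constraining the analytic rank by counting orbits}

One expects a typical twisted $L$-function of an elliptic curve to have at most
a simple zero at $s=1$. Bisatt and Dokchitser \cite{BD} found Artin twists for
which the Birch--Swinnerton-Dyer conjecture rules out a simple zero altogether,
because the order of vanishing has to be divisible by an odd prime $p$. We will
trace this to a familiar fact: if a group of order $p^n$ acts freely on the
non-zero elements of a finite abelian group $W$, then $|W|\equiv 1\bmod p^n$.

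We fix distinct odd primes $p,q$ and a non-abelian group
$$
  G=C_q\rtimes C_{p^n}\qquad\text{with}\qquad p^n\nmid q-1 .
$$
Let $p^r$ be the order of the automorphism by which a generator of $C_{p^n}$
acts on $C_q$, let $e$ be the order of $q$ modulo $p^n$, and put
$$
  d=\gcd(e,p^r).
$$
Here $r\ge1$ and $p^r\mid q-1$, so $r<n$. As $q$ is $1$ modulo $p$ but not
modulo $p^n$, the order $e$ is a non-trivial power of $p$. Hence
\emph{$p$ divides $d$}.

The multiplicity of an irreducible representation $\tau$ in $V$ is denoted by
$\langle V,\tau\rangle$. Complex and $\ell$-adic representations are compared
through their characters, using arbitrary fixed embeddings of $\overline\Q$ in
$\C$ and in each $\overline\Q_\ell$. For an abelian variety $A$ over a number
field $F$ we set
$$
  X_\ell(A/F)=\Hom\bigl(\Sel_{\ell^\infty}(A/F),\Q_\ell/\Z_\ell\bigr)
  \otimes_{\Z_\ell}\Q_\ell .
$$

\begin{theorem}\label{main}
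Let $F/K$ be a Galois extension of number fields with group $G$, let $\tau$ be
a faithful irreducible complex representation of $G$, and let $A/K$ be an
abelian variety.

\noindent (i) Conjecture \ref{BSD} (Birch--Swinnerton-Dyer for Artin twists)
implies that
$$
  \ord_{s=1}L(A/K,\tau,s)\equiv 0 \mod d .
$$
(ii) For every prime $\ell$ such that $\sha(A/F)[\ell^\infty]$ is finite, and
unconditionally for $\ell=q$,
$$
  \langle X_\ell(A/F),\tau\rangle\equiv 0\mod d .
$$
In particular, both congruences hold modulo $p$.
\end{theorem}

\noindent The congruences modulo $p$ for elliptic curves over $\Q$ give
\cite[Theorem 1.1]{BD}. In \S2 we deduce Theorem \ref{main} from a statement
about representations of $G$, Theorem \ref{mult}, which is proved in \S3. The
method can already be seen in the smallest case.

\begin{example}\label{ex63}
Let $E/\Q$ be an elliptic curve and $\Gal(F/\Q)=C_7\rtimes C_9$, with generators
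$a$ of order $7$ and $b$ of order $9$. Put $c=b^3$. Suppose that $\tau$ occurs
$m$ times in $E(F)\otimes\C$. It is induced from a faithful character of
$\langle a,c\rangle\cong C_{21}$. The twelve faithful characters of $C_{21}$ are
Galois conjugate, so each of them also occurs $m$ times. Together they make up
the lattice
$$
  M=\bigl\{P\in E(F)/\text{torsion}\ :\
  (1+a+\dots+a^6)P=(1+c+c^2)P=0\bigr\}.
$$
The determinant of $1-a$ on $M$ is $7^{2m}$, so $W=M/(1-a)M$ has $49^m$
elements. An element of $W$ fixed by $c$ is killed by $3$, and is therefore
zero. Thus the non-zero elements of $W$ fall into $C_9$-orbits of length $9$, and
$$
  49^m\equiv 1 \mod 9 .
$$
This says precisely that $3\mid m$.
\end{example}

\begin{remark}
The idea of transferring a divisibility from the Mordell--Weil group to the
$L$-function and the Selmer group is due to Bisatt and Dokchitser, and \S2
follows their argument. They also point out that it applies to abelian varieties
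over number fields, and the unconditional congruence modulo $p$ for $\ell=q$
follows from their Theorem 3.2.

What we change is the proof of the divisibility itself. In \cite[\S3]{BD} it is
obtained by computing the character field of $\tau$, converting the question into
a norm equation by means of \cite[Theorem 10.10]{Isaacs}, and deciding that
equation by local class field theory. (For a recent form of the norm criterion,
see \cite[Lemma 2.4]{AAS}.) Our proof has none of these three steps. Further
antecedents are discussed in Remark~\ref{history}.
\end{remark}

\section{Birch--Swinnerton-Dyer conjecture and rational representations}

The hypothesis of Theorem \ref{main}(i) is the same as in \cite{BD}.

\begin{conj}[Birch--Swinnerton-Dyer, Deligne--Gross; see {\cite[p.~127]{Rohrlich}}]
\label{BSD}
For a Galois extension of number fields $F/K$, a complex representation $\tau$
of $\Gal(F/K)$ and an abelian variety $A/K$, the function $L(A/K,\tau,s)$ extends
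analytically to $\C$ and satisfies
$$
  \ord_{s=1}L(A/K,\tau,s)=\langle A(F)\otimes\C,\tau\rangle .
$$
\end{conj}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{mult} below, $d$ divides $\langle V,\tau\rangle$ for every
finite-dimensional representation $V$ of $G$ over $\Q$ or $\Q_q$. Taking
$V=A(F)\otimes\Q$ gives (i), and taking $V=X_q(A/F)$ gives (ii) for $\ell=q$.
If $\sha(A/F)[\ell^\infty]$ is finite, then dualising the $G$-equivariant exact
sequence
$$
  0\to A(F)\otimes\Q_\ell/\Z_\ell\to\Sel_{\ell^\infty}(A/F)
  \to\sha(A/F)[\ell^\infty]\to0
$$
shows that $X_\ell(A/F)\cong V\otimes\Q_\ell$ for the rational representation
$V=\Hom(A(F),\Q)$. This gives the rest of (ii).
\end{proof}

\section{Counting orbits for $C_q\rtimes C_{p^n}$}

It remains to carry out the count of Example \ref{ex63} in general. We use
lattices over $\Z_q$, since over $\Z$ a character has more conjugates and the
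count can lose powers of $p$. Write
$$
  G=\langle a,b \mid a^q=b^{p^n}=1,\ bab^{-1}=a^j\rangle,
$$
where $j>0$ has order $p^r$ modulo $q$. The element $c=b^{p^r}$ is central of
order $p^{n-r}>1$, and $H=\langle a,c\rangle$ is abelian of index $p^r$. For a
prime $\ell$ let $\Phi_\ell(T)=1+T+\dots+T^{\ell-1}$.

Let $f$ be the order of $q$ modulo $p^{n-r}$. We need one textbook fact about
local fields \cite[Ch.~IV, \S4]{Serre}: a root of unity $\zeta$ of order $p^{n-r}$
generates an unramified extension of $\Q_q$ of degree $f$. In particular, $\Phi_q$
is irreducible over $\Q_q(\zeta)$, by Eisenstein's criterion for $\Phi_q(T+1)$.

\begin{theorem}\label{mult}
Let $\tau$ be a faithful irreducible complex representation of $G$, and let $V$
be a finite-dimensional representation of $G$ over $\Q$ or $\Q_q$. Then
$m=\langle V,\tau\rangle$ satisfies
$$
  q^{fm}\equiv1\mod p^n ,
$$
and consequently $d\mid m$.
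\end{theorem}

\begin{proof}
Extending scalars if necessary, we take $V$ over $\Q_q$ and view $\tau$ over
$\overline\Q_q$.

\smallskip\noindent\emph{Restriction to $H$.}
Let $w\in\tau$ be an eigenvector for $H$, with character $\psi$, and put
$\xi=\psi(a)$ and $\zeta=\psi(c)$. The kernels of $a-1$ and of $c-\zeta$ on $\tau$
are $G$-stable. As $\tau$ is irreducible and faithful, the first is zero and the
second is all of $\tau$, so $\xi$ has order $q$ and $\zeta$ has order $p^{n-r}$.
The vectors $b^{-i}w$ with $0\le i<p^r$ span a $G$-stable subspace, and are
eigenvectors of $a$ with the distinct eigenvalues $\xi^{j^i}$. They therefore form
a basis of $\tau$, which means that $\tau=\Ind_H^G\psi$. By Frobenius reciprocity,
$\psi$ has multiplicity $m$ in $\Res_HV$.

\smallskip\noindent\emph{The determinant.}
Let $h$ be the minimal polynomial of $\zeta$ over $\Q_q$, which has degree $f$,
and set
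$$
  U=\{v\in V:\ \Phi_q(a)v=h(c)v=0\}.
$$
This subspace is $G$-stable, because $\Phi_q(a)$ and $h(c)$ are central in
$\Q_q[G]$. Over $\overline\Q_q$, it is the sum of the eigenspaces in $V$ of the
$(q-1)f$ characters of $H$ that send $a$ to a root of $\Phi_q$ and $c$ to a root
of $h$. Since $\Phi_q$ is irreducible over $\Q_q(\zeta)$, these characters are all
Galois conjugate to $\psi$ over $\Q_q$, so each eigenspace has dimension $m$. Thus
$a$ has characteristic polynomial $\Phi_q^{fm}$ on $U$, and
$$
  \det(1-a\mid U)=\Phi_q(1)^{fm}=q^{fm}.
$$
Let $M$ be a $G$-stable $\Z_q$-lattice spanning $U$, for instance the
$\Z_q[G]$-span of a basis. Then
$$
  W=M/(1-a)M\qquad\text{has order}\qquad q^{fm}.
$$
As $\langle a\rangle$ is normal in $G$, the element $b$ preserves $(1-a)M$ and so
acts on $W$.

\smallskip\noindent\emph{The orbits.}
Every non-trivial subgroup of $\langle b\rangle$ contains
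$z=b^{p^{n-1}}=c^{p^{n-r-1}}$. The eigenvalues of $z$ on $U$ have order $p$, so
$\Phi_p(z)$ annihilates $U$ and hence $W$. An element of $W$ fixed by $z$ is
therefore killed by $\Phi_p(1)=p$, and must be zero since $W$ is a $q$-group. So
all orbits of $\langle b\rangle$ on $W\setminus\{0\}$ have length $p^n$, and
$q^{fm}\equiv1\bmod p^n$.

\smallskip
This congruence says that $m$ is a multiple of the order of $q^f$ in
$(\Z/p^n\Z)^\times$. By the definition of $f$, the subgroup $\langle q^f\rangle$ is
the intersection of $\langle q\rangle$, which has order $e$, with the kernel of
reduction modulo $p^{n-r}$, which has order $p^r$. As $p$ is odd,
$(\Z/p^n\Z)^\times$ is cyclic, so this intersection has order $\gcd(e,p^r)=d$.
\end{proof}

\begin{remark}\label{history}
In the language of Schur indices, Theorem \ref{mult} says that $d$ divides
$m_{\Q_q}(\tau)$ and $m_\Q(\tau)$. We claim no novelty for this fact. Metacyclic
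groups with large Schur index go back to Brauer \cite{Brauer}, and the associated
cyclic algebras were analysed by Amitsur \cite{Amitsur}. The principle that the
$q$-adic index can be read off in characteristic $q$ underlies Benard's formula for
blocks with cyclic defect group (\cite{Benard}; see also \cite[\S4]{Unger}).

As for the ingredients of the proof, the first step is standard Clifford theory
(compare \cite[Proposition 3.1(ii)]{BD}). Passing from $M$ to $W$ plays the part
that reduction of norms to the residue field plays in \cite{BD}. The count is the
usual one by which the order of a Frobenius kernel is shown to be $1$ modulo the
order of a complement.
\end{remark}

\begin{remark}
If $p^t$ is the exact power of $p$ in $q-1$, then $e=p^{n-t}$, and so
$$
  d=p^{\min(r,\,n-t)}.
$$
For $C_{19}\rtimes C_{81}$ with $r=2$ this gives $d=9$, the Schur index quoted in
\cite[\S3]{BD}. In fact the modulus in Theorem \ref{mult} is always optimal:
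Benard's formula gives $m_{\Q_q}(\tau)=e/f=d$, and $m_\Q(\tau)=m_{\Q_q}(\tau)$ by
\cite[Theorem 3.2(ii)]{BD}. We have not reproved these upper bounds on the Schur
index, which play no role in Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{AAS26}

\bibitem[AAS26]{AAS}
B.~Aguil\'o-Vidal, L.~Arenas-Carmona and M.~Saavedra-Lagos,
\emph{On some representations of metacyclic groups whose integral forms can be
computed from a single residual representation}, arXiv:2608.08854.

\bibitem[Ami55]{Amitsur}
S.~A.~Amitsur, \emph{Finite subgroups of division rings},
Trans. Amer. Math. Soc. \textbf{80} (1955), 361--386.

\bibitem[BD18]{BD}
M.~Bisatt and V.~Dokchitser,
\emph{On the Birch--Swinnerton-Dyer conjecture and Schur indices},
Bull. London Math. Soc. \textbf{50} (2018), 1027--1034; arXiv:1708.01807.

\bibitem[Ben76]{Benard}
M.~Benard, \emph{Schur indices and cyclic defect groups},
Ann. of Math. (2) \textbf{103} (1976), 283--304.

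\bibitem[Bra30]{Brauer}
R.~Brauer, \emph{Untersuchungen \"uber die arithmetischen Eigenschaften von
Gruppen linearer Substitutionen II}, Math. Z. \textbf{31} (1930), 733--747.

\bibitem[Isa76]{Isaacs}
I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Roh90]{Rohrlich}
D.~E.~Rohrlich, \emph{The vanishing of certain Rankin--Selberg convolutions},
in: Automorphic forms and analytic number theory, Univ. Montr\'eal, 1990,
123--133.

\bibitem[Ser79]{Serre}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67,
Springer, 1979.

\bibitem[Ung17]{Unger}
W.~R.~Unger, \emph{An algorithm for computing Schur indices of characters},
arXiv:1712.00907.

\end{thebibliography}

\end{document}
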